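\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,enumerate}
\usepackage[margin=3cm]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}

\newcommand{\Fin}{\hfill$\Diamond$}
\newcommand{\Nat}{\mathbb{N}}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\lam}{\lambda}
\newcommand{\om}{\omega}
\newcommand{\si}{\sigma}
\newcommand{\epsn}{\varepsilon_0}
\newcommand{\GT}{\mathrm{T}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\R}{\mathsf{R}}
\newcommand{\D}{\mathsf{D}}
\newcommand{\Z}{\mathsf{0}}
\newcommand{\Suc}{\mathsf{S}}
\newcommand{\lv}{\mathrm{lv}}
\newcommand{\Lv}{\mathrm{Lv}}
\newcommand{\lh}{\mathrm{lh}}
\newcommand{\DT}{\mathrm{D}_{\GT}}
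\newcommand{\DTn}{\mathrm{D}_{\GT_n}}
\newcommand{\sem}[1]{[\![#1]\!]}
\newcommand{\num}[1]{\underline{#1}}
\newcommand{\vu}{\boldsymbol{u}}
\newcommand{\vv}{\boldsymbol{v}}
\newcommand{\vw}{\boldsymbol{w}}
\newcommand{\maj}{\sqsubseteq}
\newcommand{\res}[1]{{\restriction_{#1}}}

\begin{document}

\title[Derivation Lengths of G\"odel's T by Majorization]
{Derivation Lengths Classification of G\"odel's T\\ by Majorization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Wilken and Weiermann constructed a multivalued assignment of natural numbers
to the terms of G\"odel's T in the lambda formulation which decreases along
every reduction step, and they derived from it optimal bounds on the
derivation lengths of T and its fragments. We give a short proof of these
results. Our assignment is single-valued and is defined by recursion on
terms. It is estimated by one induction on terms, in which all variables of
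the same type level share one majorant. The resulting bound is a tower of
iteration functionals, and this tower is equal to a Hardy function. The proof
uses neither cut elimination nor norms or collapsing of ordinals, and it
does not analyze reduction sequences.
\end{abstract}

\maketitle

\section*{Introduction}

The lengths of the reduction sequences of a rewrite system measure the
complexity of the functions it computes. For G\"odel's $\GT$ these lengths
are governed by the ordinal $\epsn$. For the fragment $\GT_n$, in which
recursion is limited to values of type level at most $n$, they are governed
by $\om_{n+2}$. A direct way to prove this is to attach a natural number
$I(A)$ to each term $A$ so that every reduction step lowers it, and then to
estimate $I(A)$.

Howard \cite{H70} assigned ordinals below $\epsn$ to the terms of $\GT$.
Weiermann \cite{W98} collapsed such ordinals to natural numbers and obtained
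optimal bounds for the combinatory logic formulation. Wilken and Weiermann
\cite{WW12} extended this to the $\lam$-formulation, with unrestricted
recursion steps and the $\xi$-rule. Their operator for abstraction is not
monotone, so the number assigned to a term has to depend on its reduction
history. Beckmann and Weiermann \cite{BW00} had classified the derivation
lengths by another route, applying cut elimination and collapsing to expanded
head reduction trees. The method of infinite terms, due to Tait \cite{T65}
and recently applied to dialogue trees in \cite{XS26}, also works by
eliminating redexes level by level.

In this article we start from an interpretation by monotone functionals, for
which the decrease under reduction is easy. The task is then to estimate this
interpretation sharply. We keep one majorant $w_j$ for each type level $j$,
and show that every term of length at most $k$ whose subterms have level at
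most $L$ is bounded by the same expression
\[(Q^{2k}w_L)\,w_{L-1}\cdots w_0,\]
where $Q$ is the squaring operator $f\mapsto f\circ f$. An abstraction costs
nothing, since its variable already has a majorant. An application costs two
squarings. A recursor is majorized by the iterator of its level. For $\GT_n$
we can therefore take iterators up to level $n+2$ and $Q$ itself at all
higher levels. Ordinals are needed only to recognize the resulting tower as a
Hardy function.

Several ingredients are known. Termination proofs by monotone functionals are
due to Gandy \cite{G80}, and van de Pol \cite{vdP96} developed them with
weakly monotone functionals and applied them to $\GT$. Our treatment of
application as an interpreted operation follows Fuhs and Kop \cite{FK12}.
Thus Lemma \ref{decrlem} involves no new method. Hereditary majorization and
vectors indexed by type levels both go back to Howard \cite{H73,H70}, and
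Definition \ref{majdefi} has the form of a Kripke logical relation. Towers of
squaring operators are the familiar source of long reductions in the simply
typed $\lam$-calculus \cite{S82}. Lemma \ref{hardylem} is a variant of
Schwichtenberg's generation of the fast-growing hierarchy by higher type
iterators, see \cite{SW12}. Our contribution is the majorization argument of
Lemmas \ref{reclem} and \ref{boundlem}, which we have not found in the
literature.

\subsection*{Preliminary Remarks}
The Main Theorem of \cite{WW12} is worded for the particular ordinal vectors
constructed there. What it establishes is the existence of a constructive
decreasing assignment of natural numbers, with bounds that classify the
derivation lengths of $\GT$ and of every $\GT_n$. We prove this statement,
for the same calculus, with a different assignment. Our assignment is
$\epsn$-recursive. Its correctness proof speaks about functionals of finite
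type, however, and we make no claim about formalizing that proof in a
first-order theory.

The proof of our Main Theorem, Theorem \ref{mainthm}, cites no result.
Section \ref{calcsec} fixes the calculus, Section \ref{funsec} provides the
functionals, and Section \ref{assignsec} defines and estimates the
assignment. Section \ref{classsec} derives the classification. There we
quote confluence and, as \cite{WW12} does, the classical results that give
the lower bounds and the connection with arithmetic. Two routine facts about
computability are checked in the appendix.

\section{Typed $\lam$-Calculus with Recursion}\label{calcsec}

We use the calculus and most of the notation of \cite{WW12}.

\subsection{Types and Terms}
Types are built from $0$ by forming function types $\si\tau$, with
association to the right. Levels are given by $\lv(0):=0$ and
$\lv(\si\tau):=\max\{\lv(\si)+1,\lv(\tau)\}$. Each type has the form
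$\si_1\cdots\si_p0$, where all $\si_i$ have smaller level.

The set $\T$ of terms is generated by typed application and abstraction from
typed variables and the constants
\[\Z\colon 0,\qquad \Suc\colon 00,\qquad \D_\tau\colon 0\tau\tau\tau,\qquad
\R_\tau\colon 0(0\tau\tau)\tau\tau .\]
Application associates to the left, and $\al$-equivalent terms are
identified. The numeral $\num m$ is $\Suc(\cdots(\Suc\Z))$ with $m$
occurrences of $\Suc$. The level of a term is that of its type, so
$\lv(\D_\tau)=\lv(\tau)+1$ and $\lv(\R_\tau)=\lv(\tau)+2$. The set $\T_n$ of
terms of $\GT_n$ consists of the terms whose recursors have level at most
$n+2$. Their other subterms may have any level.

We write $\Lv(A)$ for the largest level of a subterm of $A$. The length
$\lh(A)$ is $1$ for variables and constants, and
$\lh(BC):=\lh(B)+\lh(C)$, $\lh(\lam X.B):=\lh(B)+1$.

\subsection{Reduction}
One-step reduction $\rhd$ is generated by the following clauses, where
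substitution avoids capture.
\[\begin{array}{ll@{\qquad}ll}
(D_0) & \D\Z AB\rhd A & (D_\Suc) & \D(\Suc t)AB\rhd B\\[1mm]
(R_0) & \R\Z AB\rhd B & (R_\Suc) & \R(\Suc t)AB\rhd At(\R tAB)\\[1mm]
(App_r) & A\rhd B\Rightarrow AC\rhd BC & (App_l) & B\rhd C\Rightarrow AB\rhd AC\\[1mm]
(\be) & (\lam X.A)B\rhd A\{X:=B\} & (\xi) & A\rhd B\Rightarrow\lam X.A\rhd\lam X.B
\end{array}\]
Here $t$ is an arbitrary term of type $0$.

\section{Functionals and Vectors}\label{funsec}

We need two families of functionals. The sets $\M_\si$, indexed by types,
will contain the values of terms. The sets $\G_j$, indexed by levels, will
contain their majorants. Throughout, \emph{monotone} means weakly increasing,
and functions are ordered pointwise.

\subsection{Monotone Functionals}

\begin{defi}
Let $\M_0:=\Nat$, and let $\M_{\si\tau}$ be the set of monotone maps from
$\M_\si$ to $\M_\tau$. If $\si=\si_1\cdots\si_p0$, an \emph{argument list}
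for $a\in\M_\si$ is a list $\bar b=b_1,\ldots,b_p$ with $b_i\in\M_{\si_i}$,
so that $a\bar b\in\Nat$. Sums and maxima are formed pointwise, and a natural
number also denotes the corresponding constant functional of any type. We
write $a<a'$ for $a+1\le a'$. For $a\in\M_\si$ and $c\in\M_{\si\tau}$ put
\[|a|:=a\,0\cdots0\in\Nat,\qquad c\bullet a:=ca+|a|+1\in\M_\tau .\]
The operation $\bullet$ associates to the left.\Fin
\end{defi}

We have $|a|\le a$. The operation $\bullet$ is monotone in both arguments,
and the summand $|a|+1$ gives
\begin{equation}\label{strict}
ca<c\bullet a,\qquad c<c'\Rightarrow c\bullet a<c'\bullet a,\qquad
a<a'\Rightarrow c\bullet a<c\bullet a'.
\end{equation}

\begin{defi}\label{rdefi}
For $m\in\Nat$, $a\in\M_{0\tau\tau}$ and $b\in\M_\tau$ define
$r_\tau mab\in\M_\tau$ by
\[r_\tau0ab:=b,\qquad r_\tau(m+1)ab:=amd+d,\quad\text{where }
d:=r_\tau mab+m+|a|+|b|+3 .\]
We usually omit the index $\tau$.\Fin
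\end{defi}

By induction on $m$, the value $rmab$ is monotone in $a$ and $b$. It is
monotone in $m$ because $r(m+1)ab\ge d\ge rmab$. Hence
$r_\tau\in\M_{0(0\tau\tau)\tau\tau}$.

\subsection{The Operator $Q$}
Let $h(x):=4x+3$.

\begin{defi}
Let $\G_0:=\Nat$ and $Qx:=h(x)$ for $x\in\G_0$. Let $\G_{j+1}$ be the set of
monotone maps $f\colon\G_j\to\G_j$ such that $Qg\le fg$ for all $g\in\G_j$,
and put $Qf:=f\circ f$ for $f\in\G_{j+1}$.\Fin
\end{defi}

Powers such as $f^i$ and $Q^i$ denote iteration, and $y_j$ always ranges
over $\G_j$.

\begin{lem}\label{Qlem}\mbox{}
\begin{enumerate}[(1)]
\item\label{Qone} $Q$ maps $\G_j$ monotonically into itself, and $g\le Qg$.
Thus the restriction of $Q$ to $\G_j$ is an element $Q_{j+1}$ of $\G_{j+1}$.
\item\label{Qtwo} For $f\in\G_{j+1}$ and $g\in\G_j$ we have $g\le fg$, and
$f^ig$ is monotone in $f$, $i$ and $g$. The set $\G_{j+1}$ is closed under
composition.
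\item\label{Qthree} For $g\in\G_k$ and $j\le k$ we have
$Q(g\,y_{k-1}\cdots y_j)\le(Qg)\,y_{k-1}\cdots y_j$.
\item\label{Qfour} Let $\varphi\colon\G_{j-1}\times\cdots\times\G_0\to\Nat$
be monotone in each argument. If $\varphi$ dominates some $g\in\G_j$, then
$\varphi$, in curried form, belongs to $\G_j$.
\end{enumerate}
\end{lem}
\begin{proof}
Part \ref{Qone} is clear for $j=0$. Assume it for $j$. Then $g\le Qg\le fg$,
which gives the monotonicity of $f^ig$ by induction on $i$, as well as
$f(f'g)\ge f'g\ge Qg$ for $f,f'\in\G_{j+1}$. This is part \ref{Qtwo} for $j$,
and it implies part \ref{Qone} for $j+1$ since $Qf=f^2$.

For part \ref{Qthree}, the definition of $\G_k$ gives
$Q(gy_{k-1})\le g(gy_{k-1})=(Qg)y_{k-1}$. The claim follows by induction on
$k-j$.

Part \ref{Qfour} is trivial for $j=0$. For $j>0$ the function
$\varphi(y_{j-1},\cdot)$ dominates $gy_{j-1}$, so it lies in $\G_{j-1}$ by
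the i.h. It is monotone in $y_{j-1}$ and is at least $gy_{j-1}\ge Qy_{j-1}$.
\end{proof}

\subsection{Iterators and Ordinals}

\begin{defi}
The \emph{iterators} $J_j\in\G_j$, $j\ge1$, are given by $J_1:=h$ and
\[J_{j+2}\,f\,y_j\cdots y_0:=f^{h(y_0)}\,y_j\cdots y_0
\qquad\text{for } f\in\G_{j+1}.\]
\Fin
\end{defi}

The right-hand side is monotone in each argument and is at least
$f^2y_j\cdots y_0$. So $J_{j+2}\in\G_{j+2}$ by Lemma \ref{Qlem}, part
\ref{Qfour}, applied with $g=Q_{j+2}$.

Ordinals are below $\epsn$ and are written in Cantor normal form. In an
expression $\be+\om^\al$, the summand $\om^\al$ is the last one of that
normal form. We put $\om_0(\al):=\al$, $\om_{i+1}(\al):=\om^{\om_i(\al)}$
and $\om_i:=\om_i(1)$, and similarly $2_0(x):=x$ and
$2_{i+1}(x):=2^{2_i(x)}$. Note that $\om_{n+1}(K)<\om_{n+2}$ for $K<\om$.
For limit ordinals we use the fundamental sequences
\[(\be+\om^{\al+1})[x]:=\be+\om^\al\cdot h(x),\qquad
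(\be+\om^\mu)[x]:=\be+\om^{\mu[x]}\quad(\mu\text{ a limit}).\]

\begin{defi}
By recursion on the buildup of $\ga$ we define $F_{j,\ga}\in\G_j$ for all
$j\ge1$, and $H_\ga\colon\Nat\to\Nat$:
\[F_{j,0}:=J_j,\qquad F_{j,\be+\om^\al}:=F_{j+1,\al}\,F_{j,\be},\qquad
H_0:=\mathrm{id},\qquad H_{\be+\om^\al}:=H_\be\circ F_{1,\al}.\]
\Fin
\end{defi}

The next lemma shows that the $H_\ga$ are the Hardy functions with base
function $h$ for these fundamental sequences.

\begin{lem}\label{hardylem}\mbox{}
\begin{enumerate}[(1)]
\item\label{Hone} $H_{\ga+1}(x)=H_\ga(h(x))$, and $H_\ga(x)=H_{\ga[x]}(x)$ if
$\ga$ is a limit.
\item\label{Htwo} $J_{n+2}^K\,J_{n+1}\cdots J_1\,x=H_{\om_{n+1}(K)}(x)$ for
all $n,K,x\in\Nat$.
\end{enumerate}
\end{lem}
\begin{proof}
{\bf Ad \ref{Hone}:} Write $\bar y$ for $y_{j-1}\cdots y_0$. As
$F_{j,\al+1}=J_{j+1}F_{j,\al}$, we have
$F_{j,\al+1}\,\bar y=F_{j,\al}^{h(y_0)}\,\bar y$. We show
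$F_{j,\ga}\,\bar y=F_{j,\ga[y_0]}\,\bar y$ for limits $\ga$ and all $j$, by
induction on the buildup of $\ga$:
\begin{align*}
F_{j,\be+\om^{\al+1}}\,\bar y&=F_{j+1,\al+1}F_{j,\be}\,\bar y
 =F_{j+1,\al}^{h(y_0)}F_{j,\be}\,\bar y=F_{j,\be+\om^\al\cdot h(y_0)}\,\bar y,\\
F_{j,\be+\om^\mu}\,\bar y&=F_{j+1,\mu}F_{j,\be}\,\bar y
 =F_{j+1,\mu[y_0]}F_{j,\be}\,\bar y=F_{j,\be+\om^{\mu[y_0]}}\,\bar y .
\end{align*}
Hence $H_{\be+\om^{\al+1}}(x)=H_\be(F_{1,\al}^{h(x)}x)$ and
$H_{\be+\om^\mu}(x)=H_\be(F_{1,\mu[x]}\,x)$, which are the two cases of the
limit equation. The successor equation holds since $F_{1,0}=h$.

{\bf Ad \ref{Htwo}:} By definition $J_{n+2}^KJ_{n+1}=F_{n+1,K}$,
$F_{j+1,\al}J_j=F_{j,\om^\al}$ and $F_{1,\al}=H_{\om^\al}$.
\end{proof}

\subsection{Majorization by Vectors}
A \emph{vector of level $L$} is a tuple $\vw=\langle w_0,\ldots,w_L\rangle$
with $w_j\in\G_j$. We write $\vw\res{j}$ for $\langle w_0,\ldots,w_j\rangle$,
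which is empty if $j=-1$. The notation $\vv\ge\vw$ means that $\vv$ and $\vw$
have the same level and that $v_j\ge w_j$ for all $j$.

\begin{defi}\label{majdefi}
Let $a\in\M_\si$ and $j:=\lv(\si)$, and let $\vw$ have level at least $j$. By
recursion on $j$ we say that $\vw$ \emph{majorizes} $a$, written $a\maj\vw$,
if
\[a\bar b\le w_j\,v_{j-1}\cdots v_0\]
for all vectors $\vv\ge\vw\res{j-1}$ and all argument lists $\bar b\maj\vv$.
Here $\bar b\maj\vv$ means that $\vv$ majorizes each member of $\bar b$.\Fin
\end{defi}

For $j=0$ this just says $a\le w_0$. For $j>0$ the lower components may be
enlarged to accommodate the arguments, but they may not be made smaller. This
allows $a$ to depend on parameters of lower level.

\begin{lem}\label{majlem}
Let $a,a'\in\M_\si$ and $j:=\lv(\si)$, and let $\vw$ have level $L\ge j$.
\begin{enumerate}[(1)]
\item\label{majone} If $a'\le a\maj\vw$ and $\vw'\res j\ge\vw\res j$, then
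$a'\maj\vw'$.
\item\label{majtwo} Each number $m\le w_j\cdots w_0$, regarded as an element
of $\M_\si$, satisfies $m\maj\vw$. In particular $0\maj\vw$.
\item\label{majthree} If $a,\bar b\maj\vw$, then $a\bar b\le w_L\cdots w_0$.
In particular $|a|\le w_L\cdots w_0$ if $a\maj\vw$.
\end{enumerate}
\end{lem}
\begin{proof}
In part \ref{majone} the range of $\vv$ shrinks and the bound grows. Part
\ref{majtwo} holds by monotonicity. For part \ref{majthree} take
$\vv:=\vw\res{j-1}$ to get $a\bar b\le w_j\cdots w_0$, and use
$w_i\le w_{i+1}w_i$ for $j\le i<L$.
\end{proof}

From now on we use part \ref{majone} without mention.

\begin{lem}\label{reclem}
Let $l:=\lv(\tau)$. Every vector $\vw$ with $w_{l+2}=J_{l+2}$ majorizes
$r_\tau$.
\end{lem}
\begin{proof}
Let $\vv$ be any vector of level $l+1$, and let $m,a,b,\bar c\maj\vv$ be an
argument list for $r_\tau$. Put
\[g_i:=v_{l+1}^i\,v_l,\qquad
\C_i:=\{c\in\M_\tau\mid c\maj\langle v_0,\ldots,v_{l-1},g_i\rangle\}.\]
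Then $b\in\C_0\subseteq\C_1\subseteq\cdots$. The numbers $|a|$, $|b|$ and all
$k\le m$ are at most $v_{l+1}\cdots v_0=g_1v_{l-1}\cdots v_0$, so they lie in
$\C_1$, by Lemma \ref{majlem}. We need two closure properties.
\begin{enumerate}[(a)]
\item If $c_1,\ldots,c_4\in\C_i$, then $c_1+c_2+c_3+c_4+3\in\C_{i+1}$.
\item If $c\in\C_i$ and $k\le m$, then $akc\in\C_{i+1}$.
\end{enumerate}
To check them, let $\vu\ge\vv\res{l-1}$ and let $\bar e\maj\vu$ be an
argument list for the type $\tau$. By Lemma \ref{Qlem}, part \ref{Qthree},
the value at $\bar e$ of the sum in (a) is at most
\[h(g_i\,u_{l-1}\cdots u_0)\le(Qg_i)\,u_{l-1}\cdots u_0
\le g_{i+1}\,u_{l-1}\cdots u_0 .\]
In (b), the vector $\langle u_0,\ldots,u_{l-1},g_i\rangle\ge\vv\res l$
majorizes $k,c,\bar e$. Since $a\maj\vv$ and $a$ has level $l+1$, we get
$akc\,\bar e\le v_{l+1}\,g_i\,u_{l-1}\cdots u_0=g_{i+1}\,u_{l-1}\cdots u_0$.

Now $rkab\in\C_{3k+1}$ follows by induction on $k\le m$. It holds for $k=0$.
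If it holds for some $k<m$, then $d:=rkab+k+|a|+|b|+3$ lies in $\C_{3k+2}$ by
(a), so $akd\in\C_{3k+3}$ by (b), and $akd+d\in\C_{3k+4}$ by (a). Finally
$3m+1\le h(v_0)$, whence
\[rmab\,\bar c\le g_{h(v_0)}\,v_{l-1}\cdots v_0=J_{l+2}\,v_{l+1}\cdots v_0.
\qedhere\]
\end{proof}

\section{Assignment of Numbers to Terms}\label{assignsec}

\subsection{The Assignment}
A \emph{valuation} $\rho$ sends each variable of type $\si$ to an element of
$\M_\si$.

\begin{defi}\label{assigndefi}
For a term $A$ of type $\si$ we define $\sem A_\rho\in\M_\si$ by
\begin{gather*}
\sem X_\rho:=\rho(X),\qquad \sem{BC}_\rho:=\sem B_\rho\bullet\sem C_\rho,\qquad
\sem{\lam X.B}_\rho\,a:=\sem B_{\rho[X:=a]},\\
\sem\Z_\rho:=0,\qquad\sem\Suc_\rho:=0,\qquad
\sem{\D_\tau}_\rho\,mab:=\max\{a,b\},\qquad\sem{\R_\tau}_\rho:=r_\tau .
\end{gather*}
The number assigned to $A$ is $I(A):=|\sem A_{\rho_0}|$, where $\rho_0$ sends
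every variable to $0$.\Fin
\end{defi}

A simultaneous induction on $A$ shows that $\sem A_\rho$ belongs to $\M_\si$
and is monotone in $\rho$. It depends only on the values of the free
variables of $A$, and the usual induction gives
\begin{equation}\label{subst}
\sem{A\{X:=B\}}_\rho=\sem A_{\rho[X:=\sem B_\rho]}.
\end{equation}
Notice that $\sem{\Suc t}_\rho=0\bullet\sem t_\rho=\sem t_\rho+1$, so that
$\sem{\num m}_\rho=m$.

\begin{lem}\label{decrlem}
If $A\rhd B$, then $\sem A_\rho>\sem B_\rho$ for every valuation $\rho$.
\end{lem}
\begin{proof}
We use induction on the generation of $\rhd$. The cases $(App_r)$ and
$(App_l)$ follow from (\ref{strict}). For $(\xi)$ apply the i.h.\ to all
valuations $\rho[X:=a]$. The case $(\be)$ follows from $ca<c\bullet a$ and
(\ref{subst}).

In the four remaining clauses let $m,a,b$ be the values of the metavariables
$t,A,B$. We have
\[c\bullet m\bullet a\bullet b=cmab+m+|a|+|b|+3\]
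for any $c$ of suitable type. So the left-hand sides of $(D_0)$ and
$(D_\Suc)$ have values above $\max\{a,b\}$, and that of $(R_0)$ has a value
above $r0ab=b$. For $(R_\Suc)$, the value of $\R tAB$ is the functional $d$
of Definition \ref{rdefi}. Since $d\ge|d|$, we obtain
\begin{equation}\label{recstep}
\sem{\R(\Suc t)AB}_\rho\ge amd+d+m+4>amd+|d|+m+2=\sem{At(\R tAB)}_\rho .
\end{equation}
This covers all clauses.
\end{proof}

The next lemma is the central estimate.

\begin{lem}\label{boundlem}
Let $A\in\T$ and $k\ge\lh(A)$. Let $\vw$ be a vector of level $L\ge\Lv(A)$
that majorizes $\sem E_\rho$ for every constant and every free variable $E$
of $A$. Then for all argument lists $\bar b\maj\vw$,
\[\sem A_\rho\,\bar b\le(Q^{2k}w_L)\,w_{L-1}\cdots w_0 .\]
\end{lem}
\begin{proof}
We argue by induction on $A$, for all $k$, $\vw$, $\rho$ and $\bar b$.

\smallskip
{\bf Case 1:} $A$ is a variable or constant. Apply Lemma \ref{majlem}, part
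\ref{majthree}, and $w_L\le Q^{2k}w_L$.

\smallskip
{\bf Case 2:} $A=\lam X.B$. Write $\bar b=b,\bar c$. Then
$\sem A_\rho\,\bar b=\sem B_{\rho[X:=b]}\,\bar c$. As $b\maj\vw$, the i.h.\
applies with the same vector $\vw$.

\smallskip
{\bf Case 3:} $A=BC$. Both $B$ and $C$ have length at most $k-1$. Let
$c:=\sem C_\rho$ and $j:=\lv(C)$, so that $j<\lv(B)\le L$. Put
\[g:=Q^{2k-2}w_L,\qquad f:=g\,w_{L-1}\cdots w_{j+1}\in\G_{j+1},\qquad
N:=(Qg)\,w_{L-1}\cdots w_0 .\]
Let $\vw'\ge\vw$ be the result of replacing the component $w_j$ of $\vw$ by
$fw_j$.

We claim that $c\maj\vw'$. Let $\vv\ge\vw\res{j-1}$, and let $\bar e\maj\vv$
be an argument list for $c$. The vector
$\langle v_0,\ldots,v_{j-1},w_j,\ldots,w_L\rangle\ge\vw$ majorizes $\bar e$.
For this vector the i.h.\ for $C$ reads
$c\,\bar e\le(fw_j)\,v_{j-1}\cdots v_0$, which proves the claim.

We may therefore apply the i.h.\ for $B$ to $\vw'$ and the argument list
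$c,\bar b$. With Lemma \ref{Qlem}, part \ref{Qthree}, this gives
\[\sem B_\rho\,c\,\bar b\le f(fw_j)\,w_{j-1}\cdots w_0
=(Qf)\,w_j\cdots w_0\le N .\]
The i.h.\ for $C$, applied to $\vw$ and zero arguments, gives
$|c|\le g\,w_{L-1}\cdots w_0\le N$. Using Lemma \ref{Qlem}, part
\ref{Qthree}, once more, we conclude that
\[\sem A_\rho\,\bar b=\sem B_\rho\,c\,\bar b+|c|+1\le2N+1\le QN
\le(Q^2g)\,w_{L-1}\cdots w_0 .\qedhere\]
\end{proof}

\subsection{The Main Theorem}

\begin{thm}\label{mainthm}\mbox{}
\begin{enumerate}[(1)]
\item\label{mainone} If $A,B\in\T$ and $A\rhd B$, then $I(A)>I(B)$.
\item\label{maintwo} Let $A\in\T_n$, $k\ge\lh(A)$ and
$L\ge\max\{\Lv(A),n+2\}$, and put $K:=2_{L-n-1}(2k)$. Then
\[I(A)\le H_{\om_{n+1}(K)}(0).\]
More generally, if $A'$ results from $A$ by substituting numerals $\num m$
with $m\le x$ for some free variables of type $0$, then
$I(A')\le H_{\om_{n+1}(K)}(x)$.
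\end{enumerate}
\end{thm}
\begin{proof}
Part \ref{mainone} is immediate from Lemma \ref{decrlem}. For part
\ref{maintwo}, equation (\ref{subst}) gives $I(A')=|\sem A_\rho|$, where
$\rho$ sends some variables of type $0$ to numbers at most $x$ and all other
variables to $0$. Let
\[\vw:=\langle x,J_1,\ldots,J_{n+2},Q_{n+3},\ldots,Q_L\rangle .\]
This vector majorizes the values of $\Z$, $\Suc$ and the free variables of
$A$ by Lemma \ref{majlem}, part \ref{majtwo}. It majorizes the values of the
recursors of $A$ by Lemma \ref{reclem}. It also majorizes the value of any
$\D_\tau$ in $A$: if $\vv$ has level $l:=\lv(\tau)$ and $a,b,\bar c\maj\vv$,
then
\[\max\{a\bar c,b\bar c\}\le v_l\cdots v_0\le w_{l+1}\,v_l\cdots v_0 .\]
Lemma \ref{boundlem} now yields $I(A')\le(Q^{2k}w_L)\,w_{L-1}\cdots w_0$.

For $f\in\G_j$ with $j\ge1$ we have $Q^pf=f^{2^p}$. We apply this to
$w_L,w_{L-1},\ldots,w_{n+2}$ in turn, that is, $L-n-1$ times. The bound
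becomes $J_{n+2}^K\,J_{n+1}\cdots J_1\,x$, which equals
$H_{\om_{n+1}(K)}(x)$ by Lemma \ref{hardylem}.
\end{proof}

\begin{cor}\label{sncor}
Every reduction sequence starting from $A\in\T$ has at most $I(A)$ steps. In
particular, $\GT$ is strongly normalizing.\qed
\end{cor}

\subsection{Extensions of the Calculus}
For technical reasons, \cite{WW12} works in an extension $\T'$ of $\T$ with
terms $\R^t$ of the same type and length as $\R t$. Its additional clauses
are $\R t\rhd\R^t$ and $s\rhd t\Rightarrow\R^s\rhd\R^t$, and its recursion
clauses are $\R^\Z AB\rhd B$ and $\R^{\Suc t}AB\rhd At(\R^tAB)$. Theorem
\ref{mainthm} holds for $\T'$ if we put
\[\sem{\R^t}_\rho:=r\sem t_\rho+\sem t_\rho,\qquad\text{so that}\quad
\sem{\R t}_\rho=\sem{\R^t}_\rho+1 .\]
The decrease is clear for the first three clauses. In the fourth, the
left-hand side of (\ref{recstep}) drops by $1$ and the right-hand side does
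not grow, while the two sides differed by at least $2$. Part \ref{maintwo}
carries over because replacing each $\R^t$ by $\R t$ does not lower any
value.

The theorem also holds if $\eta$-contraction is added, since
$\sem{\lam X.AX}_\rho\,a=\sem A_\rho\bullet a>\sem A_\rho\,a$ when $X$ is not
free in $A$.

\section{Derivation Lengths Classification}\label{classsec}

\begin{defi}
Let $\DTn(m)$ be the largest number of terms in a reduction sequence whose
first term $A\in\T_n$ satisfies $\lh(A),\Lv(A)\le m$. Define $\DT(m)$
likewise with $\T$ in place of $\T_n$. A function $f\colon\Nat^p\to\Nat$ is
\emph{definable} in $\GT_n$ (in $\GT$) if there is a closed term $A\in\T_n$
($A\in\T$) such that $A\,\num{m_1}\cdots\num{m_p}$ always reduces to
$\num{f(m_1,\ldots,m_p)}$.\Fin
\end{defi}

As usual, a function is \emph{$\al$-recursive} if it is generated from the
primitive recursive functions by composition, primitive recursion, and
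unnested recursion along the ordinals below $\al$. It is
\emph{${<}\al$-recursive} if it is $\be$-recursive for some $\be<\al$. The
equations of Lemma \ref{hardylem}, part \ref{Hone}, form an unnested
recursion.\footnote{This recursion changes the parameter $x$. If that is not
permitted, recurse on $\om\cdot\ga+x$ instead. This replaces $\al$ by
$\om\cdot\al$, which affects none of the classes in Corollary
\ref{classcor}.} So $(\ga,x)\mapsto H_\ga(x)$, restricted to $\ga<\al$, is
$\al$-recursive.

We quote three classical facts.
\begin{enumerate}[(F1)]
\item The relation $\rhd$ is confluent \cite{HS86}.
\item Every ${<}\om_{n+2}$-recursive function is provably recursive in
$\mathrm I\Sigma_{n+1}$, see \cite{OK86,So95}.
\item Every provably recursive function of $\mathrm I\Sigma_{n+1}$ is
definable in $\GT_n$ \cite{P72}.
\end{enumerate}
Facts (F2) and (F3) play no role in the upper bounds.

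\begin{cor}\label{classcor}\mbox{}
\begin{enumerate}[(1)]
\item\label{classone} The functions definable in $\GT_n$, the provably
recursive functions of $\mathrm I\Sigma_{n+1}$, and the
${<}\om_{n+2}$-recursive functions form the same class. The function $\DTn$
is $\om_{n+2}$-recursive and eventually dominates every unary function in
this class.
\item\label{classtwo} The functions definable in $\GT$, the provably
recursive functions of $\mathrm{PA}$, and the ${<}\epsn$-recursive functions
form the same class. The function $\DT$ is $\epsn$-recursive and eventually
dominates every unary function in this class.
\item\label{classthree} The assignment $I$ is $\epsn$-recursive, and its
restriction to $\T_n$ is $\om_{n+2}$-recursive.
\end{enumerate}
\end{cor}
\begin{proof}
{\bf Ad \ref{classone}:} Let $A\in\T_n$ define $f$. Theorem \ref{mainthm},
applied to $AX_1\cdots X_p$, gives one ordinal $\ga<\om_{n+2}$ such that all
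reduction sequences from $A\,\num{m_1}\cdots\num{m_p}$ have at most
$H_\ga(\max_im_i)$ steps. By (F1) we can compute $f$ by running any fixed
primitive recursive reduction strategy for that many steps. Hence $f$ is
${<}\om_{n+2}$-recursive. With (F2) and (F3), the three classes coincide.

Taking $k:=m$ and $L:=m+n+2$ in Theorem \ref{mainthm}, we obtain
\begin{equation}\label{Dbound}
\DTn(m)\le1+H_{\om_{n+1}(2_{m+1}(2m))}(0).
\end{equation}
The right-hand side is an $\om_{n+2}$-recursive function of $m$. By Lemma
\ref{searchlem}, so is $\DTn$.

Now let $f$ be a unary function in the class, and let $A\in\T_n$ define
$g(m):=\max_{i\le2m}f(i)$. The term $\R_0(A\,\num m)(\lam X.\lam Y.Y)\Z$ has
a reduction sequence with more than $g(m)$ steps. Its length and the levels
of its subterms are at most $m+c$ for some constant $c$. Hence
$\DTn(m+c)>g(m)\ge f(m+c)$ for all $m\ge c$.

{\bf Ad \ref{classtwo}:} Each of the three classes is the union of its
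counterparts in part \ref{classone}, and $\DT\ge\DTn$ for all $n$. A term $A$
with $\Lv(A)\le m$ lies in $\T_m$, so $\DT(m)=\mathrm D_{\GT_m}(m)$. Thus
(\ref{Dbound}) with $n:=m$ and Lemma \ref{searchlem} show that $\DT$ is
$\epsn$-recursive.

{\bf Ad \ref{classthree}:} We compute $I(A)$ by normalizing the term
$A^\circ$ of Lemma \ref{namelem}. By Theorem \ref{mainthm} this takes at most
$H_\ga(0)$ steps, where $\ga$ is primitive recursive in $A$, and
$\ga<\om_{n+2}$ if $A\in\T_n$.
\end{proof}

\appendix
\section{Proofs omitted in Section \ref{classsec}}

\begin{lem}\label{searchlem}
The number $\DTn(m)$ can be computed primitive recursively from $n$, $m$, and
any upper bound for it.
\end{lem}
\begin{proof}
Erasing types does not change the lengths of reduction sequences. Up to
renaming of variables there are finitely many untyped terms of length at most
$m$. For each of them, compute by unification its most general typing, if it
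has one, and replace all type variables by $0$. Levels are monotone under
substitution of types, so this typing minimizes the levels of all subterms at
once. It therefore decides whether the untyped term comes from some
$A\in\T_n$ with $\Lv(A)\le m$. It remains to search the finitely branching
reduction trees of these terms up to the given bound.
\end{proof}

\begin{lem}\label{namelem}
From $A\in\T$ one obtains primitive recursively a closed term $A^\circ$ that
reduces to $\num{I(A)}$. If $A\in\T_n$, then $A^\circ\in\T_n$.
\end{lem}
\begin{proof}
Sums and maxima of numbers are definable with $\R_0$. Pointwise sums and
maxima, constant functionals, $|\cdot|$ and $\bullet$ are then expressed at
every type by abstraction and application. Definition \ref{rdefi} expresses
$r_\tau$ by these operations and $\R_\tau$. So the clauses of Definition
\ref{assigndefi} can be read as building a term $A^*$, which lies in $\T_n$
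if $A$ does. Let $A^\circ$ be the term $|A^*|$ with the terms for $0$
substituted for its free variables.

Call a closed term of type $0$ a \emph{name} of $m$ if it reduces to
$\num m$. Call a closed term $E$ a name of $a\in\M_{\si\tau}$ if $EE'$ names
$ab$ whenever $E'$ names $b$. A closed term that reduces to a name of $a$ is
itself a name of $a$. Hence the terms for the pointwise operations take names
to names, and the term for $r_\tau$ names $r_\tau$, by induction on the
recursion argument. Induction on $A$ now shows that $A^*$ becomes a name of
$\sem A_\rho$ when a name of $\rho(X)$ is substituted for each free variable
$X$. In particular, $A^\circ$ names $I(A)$.
\end{proof}

\end{document}
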